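\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Fp{\mathbb{F}_p}
\def\Ga{\mathbb{G}_a}
\def\Kb{\overline{K}}
\def\D{\mathcal{D}}
\def\bj{\mathbf{j}}

\begin{document}

\title{Arithmetic degrees of additive polynomial mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kawaguchi--Silverman conjecture predicts that heights along a Zariski dense orbit grow at the same exponential rate as the degrees of the iterates. Dimitrov conjectured a precise form of this for additive polynomial mappings over global function fields, and proved that exponential growth of degrees forces some exponential growth of heights. We prove that the two rates are equal, for every additive polynomial mapping over every infinite finitely generated field of characteristic $p$. When the rate exceeds one, heights and degrees agree up to bounded factors. We also show that the rate is a rational power of $p$, determine the arithmetic degree of every point, and extend the equality to all connected unipotent groups.
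\end{abstract}

\maketitle

Keywords: arithmetic degree; dynamical degree; additive polynomial; $t$-module; Cartier operator

Mathematics Subject Classification 2020: 37P30, 37P55, 11G09

\section{Introduction}

The growth of heights along the orbits of a rational self-map $F$ has been studied intensively over the last decade. In \cite{silverman}, J.~Silverman compares the arithmetic degree $\alpha(P)=\limsup h(F^nP)^{1/n}$ of a point with the dynamical degree $\delta=\lim(\deg F^n)^{1/n}$, and conjectures that they are equal when the orbit of $P$ is Zariski dense. S.~Kawaguchi and Silverman extend the conjecture to arbitrary projective varieties over number fields in \cite{ks}, and Y.~Matsuzawa surveys the known cases in \cite{matsuzawa}. Over finitely generated fields of positive characteristic, Y.~Zhou proves the inequality $\alpha(P)\le\delta$ in \cite{zhou}.

In \cite{dimitrov}, V.~Dimitrov poses the problem for the additive polynomial mappings in characteristic $p$, that is, the endomorphisms of $\Ga^d$. This class contains all of the $t$-modules of G.~Anderson \cite{anderson}. Call $P$ \emph{special} if it lies in a translate, by a preperiodic point, of a proper connected $F$-stable subgroup. The orbit of a special point is never dense. For a rational function $\lambda$, let $\delta_\lambda$ and $\alpha_\lambda(P)$ be the upper exponential growth rates of $\deg(\lambda\circ F^n)$ and of $h(\lambda(F^nP))$.

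\begin{conjecture}[\cite{dimitrov}, Conjecture 2]\label{conj}
Let $F$ be a nonzero additive polynomial mapping over a global function field, and let $\lambda$ be a nonconstant rational function defined along the orbit of $P$.
\begin{enumerate}[(i)]
\item $\delta$ and $\delta_\lambda$ are rational powers of $p$.
\item If $h(\lambda(F^nP))=o(\deg(\lambda\circ F^n))$, then $P$ is special.
\item If $P$ is not special, then $\alpha(P)=\delta$ and $\alpha_\lambda(P)=\delta_\lambda$.
\end{enumerate}
\end{conjecture}

Using an auxiliary polynomial and a zero estimate, Dimitrov proves for nonspecial $P$ that $\delta>1$ implies $\alpha(P)>1$, and the same implication for $\delta_\lambda$ and $\alpha_\lambda(P)$ when $\lambda$ is additive. Under a further conjecture he obtains $\alpha(P)\ge\min(\delta,p^{1/d})$ for simple $t$-modules. When some iterate of $F$ has an invertible leading matrix, the equality $\alpha(P)=\delta$ follows from the theory of canonical heights, as in the work of L.~Denis \cite{denis}. By a recent theorem of Y.-T.~Chen and A.~Maurischat \cite{cm}, this covers the pure $t$-modules after a finite extension and a change of coordinates. In general, however, one mapping has several growth rates which are not separated by algebraic subgroups. For instance, a simple $t$-motive need not be pure \cite[Example 6.3]{maurischat}.

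In this paper we prove the equality $\alpha(P)=\delta$ with no hypothesis on $F$. Our main result, which appears again as Theorem \ref{thm main}, gives the exact order of growth. We write $x^+=\max(1,x)$, and $\asymp$ means that the ratio of the two sides lies between two positive constants.

\begin{theorem}
Let $K$ be an infinite finitely generated field of characteristic $p$, let $F$ be an endomorphism of $\Ga^d$ over $K$, and let $P\in K^d$ be a point which is not special, for example a point with Zariski dense orbit. Then $\alpha(P)=\delta$. If $\delta>1$, then
\[h^+(F^nP)\asymp\deg F^n\asymp\delta^n.\]
\end{theorem}

We also decide the other assertions of Conjecture \ref{conj}. Part (i) holds for every $\lambda$, and the denominator of the exponent is at most $d$, as Dimitrov suggested. The assertions about $\lambda$ in (ii) and (iii) hold for every additive $\lambda$, and they fail for a suitable nonadditive polynomial. As corollaries of the main theorem we find the arithmetic degree of every point, and we prove the Kawaguchi--Silverman equality for translates of endomorphisms of connected unipotent groups. Sections \ref{sec defs} to \ref{sec module} contain the definitions and preparatory results. The theorems are stated in Section \ref{sec statements} and proved in Section \ref{sec proofs}.

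Two of our tools come from earlier work. We compute degrees with a Newton polygon over a skew field of Frobenius operators, as Maurischat does for Anderson modules in \cite{maurischat}. We bound heights from below with a finitely generated module stable under Cartier operators. That device goes back to G.~Christol \cite{christol}, and it is used over finitely generated fields by H.~Derksen \cite{derksen} and by B.~Adamczewski and J.~Bell \cite{ab}. The twist that we apply to the Cartier operators is familiar from P.~Dumas's work on Mahler equations \cite{dumas} and from Anderson's trace formula \cite{anderson2}.

\section{Additive mappings and heights}\label{sec defs}

Throughout, $K$ is an infinite finitely generated field of characteristic $p$, with algebraic closure $\Kb$, and $G=\Ga^d$ with $d\geq 1$. For sequences of nonnegative numbers, $x_n\ll y_n$ means that $x_n\le Cy_n$ with $C$ independent of $n$.

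\subsection{Additive mappings}

Let $R=K\{\tau\}$ be the ring of additive polynomials in one variable under composition, where $\tau(x)=x^p$. A homomorphism $\Ga^d\to\Ga^e$ over $K$ is an $e\times d$ matrix over $R$, and we write composition as a product. An \emph{additive function} is a homomorphism $G\to\Ga$, that is, a row vector over $R$. We fix an endomorphism
\[F=F_0+F_1\tau+\dots+F_r\tau^r,\qquad F_i\in M_d(K),\]
of $G$. The \emph{orbit} of a point $P$ is the sequence $P_n=F^nP$, $n\ge0$.

Subgroups are closed, reduced and taken over $\Kb$. A subgroup $H$ is \emph{stable} if $F(H)\subset H$. Recall that a connected commutative unipotent group over $\Kb$ which is killed by $p$ is isomorphic to some $\Ga^e$ \cite[Theorem 3.4.7]{springer}. This applies to the connected subgroups and to the quotients of $G$. In particular, every proper subgroup of $G$ is killed by a nonzero additive function over $\Kb$.

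\begin{definition}
A point is \emph{preperiodic} if its orbit is finite. A point $P\in G(\Kb)$ is \emph{special} if $P\in Q+H$ for some preperiodic $Q\in G(\Kb)$ and some connected stable subgroup $H\ne G$.
\end{definition}

\subsection{Properties of special points}

\begin{proposition}\label{prop special}
Let $P\in G(\Kb)$.
\begin{enumerate}
\item Among the connected stable subgroups which contain $b(F)P$ for some nonzero $b\in\Fp[t]$, there is a smallest one, $H_P$. It satisfies $F(H_P)=H_P$.
\item We have $P=Q+P'$, where $Q$ is preperiodic, $P'\in H_P$ and $H_{P'}=H_P$. The point $P$ is special if and only if $H_P\ne G$.
\item A point $P\in G(K)$ is special if and only if some nonzero additive function over $K$ vanishes on its orbit.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that a stable subgroup $H$, possibly disconnected, contains $b(F)P$. Its identity component $H^0$ is stable, and $H/H^0$ is a finite $\Fp[t]$-module. Hence $H^0$ contains $(ab)(F)P$ for some $a\ne0$. Applying this to intersections, we see that a subgroup of least dimension in the family described in (1) is contained in all the others. For every nonzero $a\in\Fp[t]$ the subgroup $a(F)H_P\subset H_P$ belongs to the same family, so $a(F)H_P=H_P$. This proves (1).

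Choose $b\ne0$ with $b(F)P\in H_P$, and then $P'\in H_P$ with $b(F)P'=b(F)P$. A point is preperiodic exactly when it is killed by a nonzero polynomial in $F$ over $\Fp$. Thus $Q=P-P'$ is preperiodic, and $H_P$ does not change when a preperiodic point is added to $P$. This proves (2).

If $P\in Q+H$ is special, its orbit lies in $\Fp[F]Q+H$. This is a proper subgroup, because $\Fp[F]Q$ is finite. So a nonzero additive function over $\Kb$ vanishes on the orbit. Expanding its coefficients in a basis of $\Kb$ over $K$ gives such a function over $K$. Conversely, if $m\ne0$ vanishes on the orbit, then $\bigcap_{n\ge0}\ker(mF^n)$ is a proper stable subgroup containing $P$, and so $H_P\ne G$.
\end{proof}

\subsection{Heights}

Fix a normal integral projective scheme $B$ over $\Fp$ with function field $K$, and an ample line bundle on $B$. Each prime divisor $v$ of $B$ then has a degree $\deg v$, which is a positive integer.

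\begin{definition}
For $x=(x_1,\dots,x_e)\in K^e$ we put
\[\mu_v(x)=\max(0,-\mathrm{ord}_vx_1,\dots,-\mathrm{ord}_vx_e),\qquad h(x)=\sum_v\mu_v(x)\deg v.\]
\end{definition}

When $K$ is a global field, $h$ is the usual Weil height up to a constant factor. The elements of height zero in $K$ form the finite field $H^0(B,\mathcal{O}_B)$. If we pass to a finite extension $K'$, using the normalization of $B$ and the pullback of the line bundle, then $h$ is multiplied by $[K':K]$. We may therefore enlarge $K$ whenever we study orders of growth.

We have $h(x+y)\le h(x)+h(y)$, and for every polynomial map $f$ there is a constant $C_f$ with
\begin{equation}\label{eq poly}
h(f(x))\le(\deg f)h(x)+C_f.
\end{equation}
Here and below the zero map has degree $0$. In one variable there is also a lower bound. For $\rho\in R$ there are constants $c_v$, almost all zero, such that
\begin{equation}\label{eq local}
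|\mu_v(\rho(x))-(\deg\rho)\mu_v(x)|\le c_v\qquad\text{for all }x\in K,
\end{equation}
where $\deg\rho$ is the degree in $x$. Indeed, the leading term of a nonzero $\rho$ dominates once $\mu_v(x)$ is large. If the nonzero coefficients of $\rho$ are units at $v$, it dominates as soon as $\mu_v(x)>0$.

\subsection{Dynamical and arithmetic degrees}

The degree of a rational function on $G$ is the degree of its polar divisor on $\mathbb{P}^d$. It satisfies $\deg(1/x)=\deg x$, and both $\deg(x+y)$ and $\deg(xy)$ are at most $\deg x+\deg y$.

\begin{definition}
We put
\begin{align*}
\delta=\delta(F)&=\lim_{n\to\infty}(\deg^+F^n)^{1/n},&\alpha(P)&=\limsup_{n\to\infty}h^+(P_n)^{1/n},\\
\delta_\lambda&=\limsup_{n\to\infty}(\deg^+\lambda F^n)^{1/n},&\alpha_\lambda(P)&=\limsup_{n\to\infty}h^+(\lambda(P_n))^{1/n}.
\end{align*}
\end{definition}

When we write $\delta_\lambda$ we assume that every $\lambda F^n$ is a well-defined rational function. This is automatic if $\lambda$ is defined along some orbit. The superscripts $+$ serve only to give the value $1$ in trivial cases, such as that of a nilpotent $F$.

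\section{The norm and degree of an additive mapping}

\subsection{Definition of the norm}

For $\rho\in R$, let $\|\rho\|$ be the degree of $\rho$ as a polynomial in $x$, so that $\|\tau\|=p$. Division with remainder shows that every left ideal of $R$ is principal. Hence submodules of free left $R$-modules of finite rank are free of finite rank, and $R$ has a skew field $\D$ of left fractions. The function $\|\cdot\|$ extends to a multiplicative non-archimedean absolute value on $\D$, whose nonzero values are the integer powers of $p$. The norm of a matrix is the largest norm of an entry. For a homomorphism $\pi$ we thus have $\|\pi\|=\deg\pi$.

\begin{lemma}\label{lem norms}
Let $\pi$ be an $e\times d$ matrix over $\D$ whose rows are left linearly independent. There is $C>0$ such that $C^{-1}\|x\|\le\|x\pi\|\le C\|x\|$ for all rows $x\in\D^e$.
\end{lemma}

\begin{proof}
The linear injection $x\mapsto x\pi$ has a linear retraction, so $\pi\pi'=I$ for some matrix $\pi'$. Then $\|x\pi\|\le\|x\|\|\pi\|$ and $\|x\|\le\|x\pi\|\|\pi'\|$.
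\end{proof}

\subsection{Additive functions}

Let $\lambda$ be a nonzero additive function. Let $s$ be the least integer such that $\lambda,\lambda F,\dots,\lambda F^s$ are left linearly dependent over $\D$. Then $1\le s\le d$, and there is a unique relation
\begin{equation}\label{eq minimal}
\lambda F^s+\sum_{j<s}f_j\lambda F^j=0,\qquad f_j\in\D.
\end{equation}
Put $\beta=\max_{j<s}\|f_j\|^{1/(s-j)}$.

\begin{proposition}\label{prop degree}
Either $\beta=0$ and $\lambda F^s=0$, or $\beta\ge1$ and $\deg\lambda F^n\asymp\beta^n$. In both cases $\delta_\lambda=\beta^+$.
\end{proposition}

\begin{proof}
Assume $\beta>0$. The ring $\D[t]$, with $t$ central, acts on rows by $t\cdot x=xF$, and $f=t^s+\sum_{j<s}f_jt^j$ kills $\lambda$. Give $\D[t]$ the Gauss norm $|\sum g_jt^j|=\max\|g_j\|\beta^j$. For $g\ne0$, let $i_-(g)$ and $i_+(g)$ be the least and greatest indices at which the maximum is attained. As in the commutative case, the Gauss norm is multiplicative and both indices are additive on products. By the choice of $\beta$ we have $i_-(f)<i_+(f)=s$.

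Divide $t^n=gf+u$, with $u=\sum_{j<s}u_jt^j$. Since $|f|=|t^s|$, no step of the long division increases the norm of the remainder, and so $|u|\le\beta^n$. If the inequality were strict, we would have $i_-(gf)=i_+(gf)=n$, which contradicts $i_-(f)<i_+(f)$. Thus $|u|=\beta^n$, and Lemma \ref{lem norms} gives
\[\|\lambda F^n\|=\Big\|\sum_{j<s}u_j\lambda F^j\Big\|\asymp\max_j\|u_j\|\asymp|u|=\beta^n.\]
A nonzero additive function has degree at least $1$, so $\beta\ge1$.
\end{proof}

\begin{proposition}\label{prop upper}
For every $P\in G(K)$ we have $h(\lambda(P_n))\ll\delta_\lambda^n$ if $\delta_\lambda>1$, and $h(\lambda(P_n))\ll n+1$ if $\delta_\lambda=1$. Consequently $h(P_n)\ll\delta^n$ if $\delta>1$, and $h(P_n)\ll n+1$ if $\delta=1$.
\end{proposition}

\begin{proof}
We may assume $\beta\ge1$. Put $x_n=\lambda(P_n)$. Clearing left denominators in \eqref{eq minimal} gives $\rho_0,\dots,\rho_s\in R$ with $\rho_s\ne0$, $\|\rho_j\|\le\|\rho_s\|\beta^{s-j}$, and $\sum_j\rho_j(x_{n+j})=0$ for all $n$. By \eqref{eq local} there are constants $c_v$, almost all zero, such that
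\[\mu_v(x_{n+s})\le\max_{j<s}\beta^{s-j}\mu_v(x_{n+j})+c_v.\]
By induction, $\beta^{-n}\mu_v(x_n)\le\mu_v(x_0,\dots,x_{s-1})+c_v\sum_{m=0}^n\beta^{-m}$. Multiply by $\deg v$ and sum over $v$. For the last assertion, take for $\lambda$ the coordinate functions.
\end{proof}

\subsection{Rational functions}

\begin{proposition}\label{prop rational}
Let $\lambda$ be a rational function such that every $\lambda F^n$ is defined. There is a homomorphism $\pi:G\to\Ga^e$ over $\Kb$, with $e\ge0$, such that $\deg^+\lambda F^{n+d}\asymp\deg^+\pi F^n$.
\end{proposition}

\begin{proof}
Let $V=F^d(G)$. For dimension reasons $F^n(G)=V$ for all $n\ge d$. Regard $\lambda$ as a function on $V$. Let $N\subset V$ be the subgroup of translations which preserve $\lambda$, and let $q=(q_1,\dots,q_e):V\to V/N\simeq\Ga^e$ be the quotient map. Let $L\subset\Kb(V)$ be the field generated over $\Kb$ by the translates $\lambda(\,\cdot+g)$, $g\in V(\Kb)$. It is generated by finitely many of them. They are invariant under $N$, so $L\subset\Kb(q_1,\dots,q_e)$.

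We claim that each $q_i$ is algebraic over $L$. Let $\Omega$ be an algebraically closed field of infinite transcendence degree over $\Kb$. Let $x,x'\in V(\Omega)$ correspond to two embeddings of $\Kb(V)$ in $\Omega$ which agree on $L$. The rational functions $\lambda(x+\cdot\,)$ and $\lambda(x'+\cdot\,)$ agree on the dense set $V(\Kb)$, so they are equal. Hence $x-x'\in N(\Omega)$ and $q(x)=q(x')$. An element transcendental over $L$ would take different values under two such embeddings, and the claim follows.

Now suppose that $y\in\Kb(V)$ is algebraic over $\Kb(y_1,\dots,y_k)\subset\Kb(V)$. Pull a monic equation for $y$ back along the surjection $F^n:G\to V$, where $n\ge d$. The polar divisor of a root is at most the sum of the polar divisors of the coefficients. Therefore
\[\deg yF^n\ll\max_i\deg y_iF^n.\]
If $\lambda'$ is a translate of $\lambda$ on $V$, then $\lambda'F^n$ is a translate of $\lambda F^n$ on $G$, and it has the same degree. We apply the displayed inequality to $\lambda$ over the $q_i$, and to each $q_i$ over the translates generating $L$. This gives $\deg^+\lambda F^n\asymp\deg^+qF^n$ for $n\ge d$. Take $\pi=qF^d$.
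\end{proof}

\section{Lemmas}

\subsection{Cartier operators}

Fix a basis $(\omega_j)_{j\in J}$ of $K$ over $K^p$. The set $J$ is finite. The \emph{Cartier operators} $\psi_j:K\to K$ are defined by $x=\sum_j\omega_j\psi_j(x)^p$. They are additive and satisfy $\psi_j(x^py)=x\psi_j(y)$.

\begin{lemma}\label{lem ring}
Every finite subset of $K$ lies in a finitely generated $\Fp$-algebra $A\subset K$ with a function $\ell:A\to\mathbb{Z}_{\ge0}$ such that, for $x,y\in A$:
\begin{enumerate}
\item $\ell(x+y)\le\max(\ell(x),\ell(y))$ and $\ell(xy)\le\ell(x)+\ell(y)$;
\item for each integer $c\ge0$, the set $A_c=\{x:\ell(x)\le c\}$ is a finite $\Fp$-vector space containing $1$;
\item $\ell(x)\le h(x)$;
\item $\psi_j(x)\in A$ and $\ell(\psi_j(x))\le\ell(x)/p+2$ for all $j\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Frobenius morphism of $B$ is finite, so each $\psi_j(\mathcal{O}_B)$ is a coherent submodule of the constant sheaf $K$. Choose an effective ample Cartier divisor $Z$ so large that $\psi_j(\mathcal{O}_B)\subset\mathcal{O}_B(Z)$ for all $j$, and that the given elements are sections of $\mathcal{O}_B(Z)$. Let $A$ be the coordinate ring of the affine scheme $B\setminus Z$, and let $\ell(x)$ be the least $c\ge0$ with $x\in H^0(B,\mathcal{O}_B(cZ))$. Then (1) and (2) are clear. The poles of $x\in A$ lie on $Z$ and have order at most $h(x)$, which gives (3).

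For (4), let $n=\lceil\ell(x)/p\rceil$, and let $u$ be a local equation of $Z$. Then $u^{pn}x$ is regular, so $u^n\psi_j(x)=\psi_j(u^{pn}x)$ is a local section of $\mathcal{O}_B(Z)$. Hence $\psi_j(x)\in A_{n+1}$.
\end{proof}

\subsection{Finite quotients}

Let $\Lambda$ be the space of $\Fp$-linear maps $A\to\Fp$ which vanish on some ideal of finite index.

\begin{lemma}\label{lem functionals}
Every linear functional on a finite $\Fp$-subspace $V\subset A$ extends to an element of $\Lambda$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be a maximal ideal of $A$. The rings $A/\mathfrak m^n$ are finite, and $\bigcap_n\mathfrak m^n=0$ by Krull's theorem. So $V$ embeds in $A/\mathfrak m^n$ for some $n$.
\end{proof}

\section{Definition of the module of an orbit}\label{sec module}

Fix $P\in G(K)$. Choose $A$ and $\ell$ as in Lemma \ref{lem ring}, with $A$ containing the coefficients of $F$ and the coordinates of $P$. Then $P_n\in A^d$ for all $n$.

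Let $z$ be a new variable. We let $\tau$ and the $\psi_j$ act on $K[[z]]$ coefficient by coefficient. These maps are $\Fp[[z]]$-linear, $\tau$ is a ring homomorphism, and
\begin{equation}\label{eq cartier}
\psi_j(\tau(f)g)=f\psi_j(g),\qquad f=\sum_{j\in J}\omega_j\tau(\psi_j f)\qquad\text{for }f,g\in K[[z]].
\end{equation}
The generating series of the orbit is the column vector
\[\xi=(\xi_1,\dots,\xi_d)^{\mathsf T}=\sum_{n\ge0}P_nz^n\in A[[z]]^d.\]
It satisfies $(I-zF_0)\xi=P+z\sum_{i=1}^rF_i\tau^i\xi$. Put $a=\det(I-zF_0)\in1+zA[z]$. Multiplying by the adjugate matrix gives
\begin{equation}\label{eq functional}
a\xi=g+\sum_{i=1}^rC_i\tau^i\xi,\qquad g\in A[z]^d,\quad C_i\in M_d(A[z]).
\end{equation}
Choose $c_0$ so that $a$ and all the entries of $g$ and the $C_i$ lie in $A_{c_0}[z]$. Put $c=c_0+4$, so that
\begin{equation}\label{eq c}
(c+c_0)/p+2\le c.
\end{equation}
Finally, let $S=\Fp[z]_{(z)}\subset\Fp[[z]]$. This is the ring of power series over $\Fp$ whose coefficients are eventually periodic.

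\begin{definition}
The \emph{module of the orbit} is the $S$-submodule $W\subset A[[z]]$ generated by $A_c$ and by the series $x\tau^i\xi_l$, where $x\in A_c$, $0\le i\le r$ and $1\le l\le d$. The \emph{twisted Cartier operators} are the $S$-linear maps $T_jf=\psi_j(af)$, for $j\in J$.
\end{definition}

The module $W$ is finitely generated over $S$, and it contains each $\xi_l$.

\begin{claim}\label{claim stable}
We have $T_jW\subset W$ for all $j\in J$.
\end{claim}

\begin{proof}
Let $f$ be one of the generators of $W$. We can write
\[af=u+\sum_{i=1}^r\sum_{l=1}^du_{il}\tau^i\xi_l,\qquad u,u_{il}\in A_{c+c_0}[z].\]
For $f=x\xi_l$ this follows from \eqref{eq functional}, and for the other generators it is immediate. By \eqref{eq cartier} we get $T_jf=\psi_j(u)+\sum\psi_j(u_{il})\tau^{i-1}\xi_l$. By Lemma \ref{lem ring}(4) and \eqref{eq c}, the polynomials $\psi_j(u)$ and $\psi_j(u_{il})$ lie in $A_c[z]$.
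\end{proof}

For $f=\sum f_mz^m\in A[[z]]$ and $n\ge1$, write $\ell_n(f)=\max_{m<n}\ell(f_m)$. For $\bj=(j_1,\dots,j_k)\in J^k$, write
\[T_\bj=T_{j_k}\cdots T_{j_1},\qquad\omega_\bj=\omega_{j_1}\omega_{j_2}^p\cdots\omega_{j_k}^{p^{k-1}},\qquad a_k=a\cdot\tau(a)\cdots\tau^{k-1}(a).\]

\begin{claim}\label{claim iterate}
Let $f\in A[[z]]$ and $k\ge0$.
\begin{enumerate}
\item We have $a_kf=\sum_{\bj\in J^k}\omega_\bj\tau^k(T_\bj f)$.
\item If $\ell_n(f)<p^k$, then $\ell_n(T_\bj f)\le c$ for every $\bj\in J^k$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (1) is trivial for $k=0$. To pass from $k$ to $k+1$, multiply by $\tau^k(a)$ and expand $aT_\bj f$ by the second formula in \eqref{eq cartier}.

For (2), suppose that $\ell_n(f)\le c+y$ for a real number $y\ge0$. Then $\ell_n(af)\le c+c_0+y$, and so $\ell_n(T_jf)\le c+y/p$ by Lemma \ref{lem ring}(4) and \eqref{eq c}. Starting from $y=\ell_n(f)$, after $k$ steps we obtain $\ell_n(T_\bj f)<c+1$. The left side is an integer.
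\end{proof}

The next claim compares two ways in which an element of $W$ can be close to $SA_c$: coefficient by coefficient, and in the $z$-adic topology of the module $W$.

\begin{claim}\label{claim compare}
There is an integer $\nu\ge0$ with the following property. If $n>\nu$, and $f\in W$ satisfies $\ell_n(f)\le c$, then $f\in SA_c+z^{n-\nu}W$.
\end{claim}

\begin{proof}
Applied to coefficients, each $\chi\in\Lambda$ gives an $S$-linear map $A[[z]]\to\Fp[[z]]$. Modulo an ideal of finite index in $A$, the sequence $(P_n)$ is an orbit of a self-map of a finite set, so it is eventually periodic. It follows that $\chi(W)\subset S$.

Let $\Lambda_0\subset\Lambda$ consist of the functionals vanishing on $A_c$. We show that their common kernel in $W$ is $SA_c$. It certainly contains $SA_c$. If $f\in W$ lies in the common kernel, then every coefficient of $f$ lies in $A_c$, by Lemma \ref{lem functionals}. Choose a basis $(x_i)$ of $A_c$, and extend the dual basis to functionals $x_i^*\in\Lambda$. Then $f=\sum_ix_i^*(f)x_i\in SA_c$.

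The module $W$ spans a finite-dimensional vector space over $\Fp(z)$. Hence finitely many elements $\chi_1,\dots,\chi_q$ of $\Lambda_0$ already have common kernel $SA_c$ in $W$. Let $\overline W\subset S^q$ be the image of $W$ under $(\chi_1,\dots,\chi_q)$. By the Artin--Rees lemma there is $\nu$ such that $\overline W\cap z^nS^q\subset z^{n-\nu}\overline W$ for all $n\ge\nu$. If $\ell_n(f)\le c$, then each $\chi_i(f)$ lies in $z^nS$. So the image of $f$ lies in $z^{n-\nu}\overline W$, which is the assertion.
\end{proof}

\section{Explicit calculation of the degrees}\label{sec statements}

We now state the results. Their proofs are given in Section \ref{sec proofs}.

\subsection{Calculation of $\delta$ and $\delta_\lambda$}

\begin{theorem}\label{thm degrees}
Let $\lambda$ be a rational function such that every $\lambda F^n$ is defined. Then $\deg^+F^n\asymp\delta^n$ and $\deg^+\lambda F^n\asymp\delta_\lambda^n$. Each of $\delta$ and $\delta_\lambda$ has the form $p^{k/s}$, with integers $k\ge0$ and $1\le s\le d$.
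\end{theorem}

\subsection{Calculation of $\alpha(P)$}

\begin{theorem}\label{thm main}
Suppose that $P\in G(K)$ is not special. If $\delta>1$, then $h^+(P_n)\asymp\delta^n$. If $\delta=1$, then $h^+(P_n)\ll n+1$. In both cases $h^+(P_n)^{1/n}$ converges to $\delta$.
\end{theorem}

\begin{remark}
In particular, when $\delta>1$ the canonical height $\limsup\delta^{-n}h(P_n)$ is finite and positive on every dense orbit. This is the analogue of the positivity conjecture in \cite{silverman}.
\end{remark}

\begin{corollary}\label{cor all}
For every $P\in G(\Kb)$ the sequence $h^+(P_n)^{1/n}$ converges, and
\[\alpha(P)=\delta(F|_{H_P}).\]
If $\alpha(P)>1$, then $h^+(P_n)\asymp\alpha(P)^n$. For each real $\beta\ge1$ there is a connected stable subgroup $G_\beta$ such that $\alpha(P)\le\beta$ if and only if $P$ is the sum of a point of $G_\beta$ and a preperiodic point. The function $\alpha$ takes at most $d+1$ values, and they are rational powers of $p$.
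\end{corollary}

A connected unipotent algebraic group over $\Kb$ is isomorphic, as a variety, to an affine space. We use such an isomorphism to define the dynamical and arithmetic degrees of a self-morphism. They do not depend on the choice.

\begin{corollary}\label{cor unipotent}
Let $U$ be a nontrivial connected unipotent algebraic group over $\Kb$. Let $f(x)=u\,\varphi(x)$, where $u\in U(\Kb)$ and $\varphi$ is an endomorphism of $U$. If the orbit of $P\in U(\Kb)$ under $f$ is Zariski dense, then $h^+(f^nP)^{1/n}$ converges to $\delta(f)$.
\end{corollary}

\subsection{Calculation of $\alpha_\lambda(P)$}

\begin{theorem}\label{thm lambda}
Let $\lambda$ be a nonzero additive function, and suppose that $P\in G(K)$ is not special. Then $\alpha_\lambda(P)=\delta_\lambda$, and $h(\lambda(P_n))$ is not $o(\deg\lambda F^n)$. If $\delta_\lambda>1$, then
\[\max_{0\le k<d}h^+(\lambda(P_{n+k}))\asymp\delta_\lambda^n.\]
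\end{theorem}

The following two examples, over $K=\Fp(\theta)$, show that we can drop neither the maximum nor the additivity of $\lambda$.

\begin{example}
Let $F(x,y)=(x^p+x,y^p)$, $P=(\theta,\theta)$ and $\lambda=x-y$, so that $\delta_\lambda=p$. When $n$ is a power of $p$ we have $P_n=(\theta^{p^n}+\theta,\theta^{p^n})$, and $\lambda(P_n)=\theta$ has bounded height. Nevertheless $P$ is not special. Indeed, suppose that $\rho_1(x)+\rho_2(y)$ vanishes on the orbit. Taking $n$ to be a power of $p$ shows that $\rho_1+\rho_2$ is constant on an infinite set, so $\rho_2=-\rho_1$. For these $n$, the polynomial $\rho_1$ then kills the infinitely many elements $\lambda(P_{n+1})=\theta^{p^n}+\theta^p+\theta$, so $\rho_1=0$.
\end{example}

\begin{example}\label{ex counter}
Let $F(x,y)=(x^p,y^p)$, $P=(\theta,\theta^{p+1})$ and $\lambda=y-x^{p+1}$. If $\rho_1(x)+\rho_2(y)$ vanishes on the orbit, then the polynomial $\rho_1(X)+\rho_2(X^{p+1})$ has infinitely many roots. The exponents $p^i$ and $(p+1)p^j$ are distinct, so $\rho_1=\rho_2=0$. Thus $P$ is not special. But $\lambda(P_n)=0$ for all $n$, whereas $\deg\lambda F^n=(p+1)p^n$. So the assertions about $\lambda$ in parts (ii) and (iii) of Conjecture \ref{conj} are false for general $\lambda$.
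\end{example}

\begin{remark}
The orbit in Example \ref{ex counter} lies on a curve. One may ask whether $\alpha_\lambda(P)=\delta_\lambda$ for nonadditive $\lambda$ under the stronger hypothesis that the orbit is Zariski dense. We do not decide this variant.
\end{remark}

\section{Proof of theorems}\label{sec proofs}

\subsection*{Outline}

The main point is the lower bound in Theorem \ref{thm main}. In the series $\xi$ the shift along the orbit has become the coordinate $z$, and Frobenius acts as a difference operator. Suppose that the first $n$ points of the orbit have height less than $p^k$. After $k$ twisted Cartier operators, the first $n$ coefficients of each $\xi_l$ lie in the fixed finite set $A_c$. Claim \ref{claim compare} turns this information about $n$ coefficients into an identity of power series, that is, a recurrence valid along the whole orbit. Since $P$ is not special, the iterates of $F$ satisfy the same recurrence. It says that their degrees grow by a factor of at most $p^{k+r}$ in every $n-\nu$ steps, which bounds $p^k$ from below.

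\subsection{Proof of Theorem \ref{thm degrees}}

\begin{proof}
For additive $\lambda$ the theorem is Proposition \ref{prop degree}, because a nonzero $\beta$ is a root, of order at most $d$, of an integer power of $p$. Taking the maximum over the rows of a homomorphism $\pi$, we find that $\deg^+\pi F^n\asymp p^{kn/s}$ for some $k\ge0$ and $1\le s\le d$. The choice $\pi=I$ gives the assertions about $\delta$. For general $\lambda$, take $\pi$ from Proposition \ref{prop rational}, after enlarging $K$ so that $\pi$ is defined over it.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}

\begin{proof}
The upper bounds are in Proposition \ref{prop upper}. We may therefore assume $\delta>1$, and we must show that $\delta^n\ll h^+(P_n)$. We use the notation of Section \ref{sec module}, and first prove that
\begin{equation}\label{eq key}
\delta^{\,n-\nu}\le p^{r+1}\max_{m<n}h^+(P_m)\qquad\text{for all }n>\nu.
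\end{equation}

Fix $n>\nu$ and put $n'=n-\nu$. Let $k\ge0$ be the least integer such that $\ell_n(\xi_l)<p^k$ for all $l$. By Lemma \ref{lem ring}(3),
\begin{equation}\label{eq k}
p^k\le p\max_{m<n}h^+(P_m).
\end{equation}
For $\bj\in J^k$, Claims \ref{claim stable} and \ref{claim iterate}(2) give $T_\bj\xi_l\in W$ and $\ell_n(T_\bj\xi_l)\le c$. By Claim \ref{claim compare},
\[T_\bj\xi_l\in SA_c+z^{n'}W.\]
Substitute this into Claim \ref{claim iterate}(1) with $f=\xi_l$, and recall that $\tau$ fixes $S$. Only finitely many elements of $S$ occur, and they have a common denominator $b\in1+z\Fp[z]$. With $\gamma=ba_k\in1+zK[z]$, we obtain an identity
\begin{equation}\label{eq relation}
\gamma\,\xi=g'+z^{n'}\sum_{i=0}^rE_i\tau^{k+i}\xi,\qquad g'\in K[z]^d,\quad E_i\in M_d(K[z]).
\end{equation}

Write $\gamma=\sum_j\gamma_jz^j$ and $E_i=\sum_jE_{ij}z^j$. Choose $N_0\geq n'$ larger than the degrees in $z$ of $\gamma$, of $g'$ and of all the $z^{n'}E_i$. Let $N\ge N_0$ and $m\ge0$. Comparing the coefficients of $z^{N+m}$ in \eqref{eq relation} shows that the endomorphism
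\[F^N+\sum_{j\ge1}\gamma_jF^{N-j}-\sum_{i,j}E_{ij}\tau^{k+i}F^{N-n'-j}\]
vanishes at $P_m$. This holds for every $m$, and $P$ is not special. By Proposition \ref{prop special}(3), each row of this endomorphism is zero. Taking norms gives
\[\|F^N\|\le\max\Big(\max_{N'<N}\|F^{N'}\|,\ p^{k+r}\max_{N'\le N-n'}\|F^{N'}\|\Big)\qquad\text{for }N\ge N_0.\]
Put $\eta=p^{(k+r)/n'}\ge1$, and choose $C$ with $\|F^N\|\le C\eta^N$ for $N<N_0$. By induction the same bound holds for all $N$. Letting $N\to\infty$ with $n$ fixed, we conclude that $\delta\le\eta$. Thus $\delta^{n'}\le p^{k+r}$, and \eqref{eq key} follows from \eqref{eq k}.

It remains to remove the maximum. By \eqref{eq key}, Proposition \ref{prop upper} and \eqref{eq poly}, there are constants $c_1,c_2>0$ and $c_3\ge1$ with
\[\max_{m<n}h^+(P_m)\ge c_1\delta^n\ \ (n>\nu),\qquad h^+(P_m)\le c_2\delta^m,\qquad h^+(P_{m+1})\le c_3h^+(P_m).\]
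Choose an integer $w>\nu$ with $c_1\delta^w>c_2$. For any $n\ge0$, there is $m<n+w$ with $h^+(P_m)\ge c_1\delta^{n+w}>c_2\delta^n$. The second inequality forces $m>n$, and the third then gives $h^+(P_n)\ge c_3^{-w}c_2\delta^n$.
\end{proof}

\subsection{Proof of Corollary \ref{cor all}}

\begin{proof}
Write $P=Q+P'$ as in Proposition \ref{prop special}(2). If $H_P=0$, then $P$ is preperiodic and both sides of the formula equal $1$. Otherwise, enlarge $K$ so that $Q$, $P'$ and an isomorphism $\Ga^e\simeq H_P$ are defined over $K$. The orbit of $Q$ is finite, so $h^+(F^nP)\asymp h^+(F^nP')$. By \eqref{eq poly}, the latter has the same order of growth when it is computed in the coordinates of $\Ga^e$. Since $H_{P'}=H_P$, the point $P'$ is not special for $F|_{H_P}$. Theorem \ref{thm main} now gives the assertions about $\alpha(P)$ and $h^+(P_n)$. By Theorem \ref{thm degrees}, $\alpha(P)$ is a rational power of $p$.

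Let $G_\beta$ be the sum of the subgroups $H_P$ with $\alpha(P)\le\beta$. For dimension reasons it is the sum of finitely many of them. By Proposition \ref{prop upper}, every point of such an $H_P$ has arithmetic degree at most $\delta(F|_{H_P})\le\beta$. Since $\alpha(X+Y)\le\max(\alpha(X),\alpha(Y))$, the same bound holds for the sum of a point of $G_\beta$ and a preperiodic point. The converse is Proposition \ref{prop special}(2). Finally, distinct values $\beta$ of $\alpha$ give distinct subgroups $G_\beta$, and a chain of connected subgroups of $G$ has at most $d+1$ members.
\end{proof}

\subsection{Proof of Corollary \ref{cor unipotent}}

\begin{proof}
We begin with an observation. Let $\Phi:X\to Y$ be a dominant morphism of affine spaces. Extend the valuation $-\deg$ of $\Kb(Y)$ to a real valuation $w$ of $\Kb(X)$. If the $x_i$ are the coordinates of $X$, then every nonzero polynomial $g$ on $Y$ satisfies
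\begin{equation}\label{eq dominant}
\deg g=-w(g\circ\Phi)\le\deg(g\circ\Phi)\cdot\max_i\max(0,-w(x_i)).
\end{equation}

Consider the lower exponent-$p$ central series of $U$. Thus $U_1=U$, and $U_{i+1}$ is generated by $[U,U_i]$ and the $p$-th powers in $U_i$. These subgroups are closed, connected and stable under $\varphi$. They satisfy $[U_i,U_j]\subset U_{i+j}$, and they are trivial for large $i$. Each $V_i=U_i/U_{i+1}$ is a power of $\Ga$, on which $\varphi$ induces an endomorphism $\varphi_i$. Put $\beta=\delta(\varphi_1)$. By Theorem \ref{thm degrees}, $\deg\varphi_1^n\ll\beta^n$.

The commutator and the $p$-th power induce morphisms $V_1\times V_i\to V_{i+1}$ and $V_i\to V_{i+1}$. They commute with the maps induced by $\varphi$, and their images generate $V_{i+1}$. A sum of sufficiently many copies is a surjective morphism $\Phi:(V_1\times V_i\times V_i)^m\to V_{i+1}$ which also commutes with these maps. By \eqref{eq dominant},
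\[\deg\varphi_{i+1}^n\ll\deg(\varphi_{i+1}^n\circ\Phi)\ll\max(\deg\varphi_1^n,\deg\varphi_i^n).\]
Hence $\deg\varphi_i^n\ll\beta^n$ for all $i$.

The map $U/U_{i+1}\to U/U_i$ is a torsor under the vector group $V_i$ over an affine variety, so it has a section. A choice of sections identifies $U$ with $\prod_iV_i$. In these coordinates the $i$-th component of $f$ is $\varphi_i(x_i)+g_i(x_1,\dots,x_{i-1})$ for a polynomial map $g_i$. The $i$-th component of $f^n$ is therefore
\[\varphi_i^n(x_i)+\sum_{k<n}\varphi_i^{\,n-1-k}\circ g_i\circ f^k.\]
Induction on $i$ gives $\deg f^n\ll\beta^n$, so $\delta(f)\le\beta$. Applying \eqref{eq poly} repeatedly to $f^k$ gives $\limsup h^+(f^nP)^{1/n}\le(\deg^+f^k)^{1/k}$ for each $k$. Thus
\[\limsup_{n\to\infty}h^+(f^nP)^{1/n}\le\delta(f)\le\beta.\]

Enlarge $K$ so that all the data are defined over it, and let $y_n$ be the image of $f^nP$ in $V_1$. Then $y_{n+1}-y_n=\varphi_1^n(y_1-y_0)$. If $y_1-y_0$ were special for $\varphi_1$, a nonzero additive function would be constant on the dense set $\{y_n\}$, which is impossible. So Theorem \ref{thm main} gives $\beta^n\ll h^+(y_{n+1}-y_n)$. But $y_{n+1}-y_n$ is the value at $f^nP$ of a fixed polynomial map. Hence $\beta^n\ll h^+(f^nP)$, which completes the proof.
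\end{proof}

\subsection{Proof of Theorem \ref{thm lambda}}

\begin{proof}
The upper bounds are in Proposition \ref{prop upper}. We treat two cases.

\noindent\textbf{Case One}: $\delta_\lambda>1$.

The left $R$-module $M=\sum_{k\ge0}R\lambda F^k$ is free of some rank $e\ge1$. Let $\pi:G\to\Ga^e$ be a homomorphism whose rows form a basis of $M$. Then $\pi F=F'\pi$ and $\lambda=\lambda'\pi$ for an endomorphism $F'$ of $\Ga^e$ and an additive function $\lambda'$. Since $\lambda F^n=\lambda'F'^n\pi$, we have $\delta(F')\ge\delta_\lambda$.

Suppose that an additive function $m$ vanishes on the orbit of $\pi(P)$ under $F'$. Then $m\pi$ vanishes on the orbit of $P$, so $m\pi=0$ and hence $m=0$. Thus $\pi(P)$ is not special for $F'$, and Theorem \ref{thm main} gives $\delta_\lambda^n\ll h^+(\pi(P_n))$.

By \eqref{eq minimal}, each row $\pi_i$ of $\pi$ lies in the $\D$-span of $\lambda,\dots,\lambda F^{s-1}$, where $s\le d$. So $\rho\pi_i=\sum_{k<s}\rho_k\lambda F^k$ for some $\rho,\rho_k\in R$ with $\rho\ne0$. Evaluating at $P_n$ and using \eqref{eq local}, we obtain
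\[\delta_\lambda^n\ll h^+(\pi(P_n))\ll\max_{0\le k<d}h^+(\lambda(P_{n+k})).\]
Together with Theorem \ref{thm degrees}, this gives all the assertions.

\noindent\textbf{Case Two}: $\delta_\lambda=1$.

Here $\alpha_\lambda(P)=1$, and $\deg\lambda F^n$ is bounded by Theorem \ref{thm degrees}. Suppose that $h(\lambda(P_n))=o(\deg\lambda F^n)$. Heights are integers, so there is $n_0$ such that $h(\lambda(P_n))=0$ for all $n\ge n_0$. For these $n$ the element $\lambda(P_n)$ lies in the finite field $H^0(B,\mathcal{O}_B)$, of order $p^k$ say. Then $(\tau^k-1)\lambda F^{n_0}$ vanishes on the orbit of $P$. This function is nonzero, because $H_P=G$ and so $F$ is surjective by Proposition \ref{prop special}(1). This contradicts Proposition \ref{prop special}(3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} B.~Adamczewski and J.~P.~Bell, \emph{On vanishing coefficients of algebraic power series over fields of positive characteristic}, Invent. Math. \textbf{187} (2012), 343--393.

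\bibitem{anderson} G.~W.~Anderson, \emph{$t$-motives}, Duke Math. J. \textbf{53} (1986), 457--502.

\bibitem{anderson2} G.~W.~Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory \textbf{80} (2000), 291--303.

\bibitem{cm} Y.-T.~Chen and A.~Maurischat, \emph{On purity of Anderson $t$-modules}, arXiv:2607.26233.

\bibitem{christol} G.~Christol, \emph{Ensembles presque p\'eriodiques $k$-reconnaissables}, Theoret. Comput. Sci. \textbf{9} (1979), 141--145.

\bibitem{denis} L.~Denis, \emph{Hauteurs canoniques et modules de Drinfeld}, Math. Ann. \textbf{294} (1992), 213--223.

\bibitem{derksen} H.~Derksen, \emph{A Skolem--Mahler--Lech theorem in positive characteristic and finite automata}, Invent. Math. \textbf{168} (2007), 175--224.

\bibitem{dimitrov} V.~Dimitrov, \emph{Silverman's conjecture for additive polynomial mappings}, arXiv:1511.04061.

\bibitem{dumas} P.~Dumas, \emph{R\'ecurrences mahl\'eriennes, suites automatiques, \'etudes asymptotiques}, Th\`ese, Universit\'e Bordeaux I, 1993.

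\bibitem{ks} S.~Kawaguchi and J.~H.~Silverman, \emph{On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine Angew. Math. \textbf{713} (2016), 21--48.

\bibitem{matsuzawa} Y.~Matsuzawa, \emph{Recent advances on Kawaguchi--Silverman conjecture}, arXiv:2311.15489.

\bibitem{maurischat} A.~Maurischat, \emph{Abelian equals $A$-finite for Anderson $A$-modules}, arXiv:2110.11114.

\bibitem{silverman} J.~H.~Silverman, \emph{Dynamical degree, arithmetic entropy, and canonical heights for dominant rational self-maps of projective space}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 647--678.

\bibitem{springer} T.~A.~Springer, \emph{Linear algebraic groups}, second ed., Progress in Mathematics, vol.~9, Birkh\"auser, 1998.

\bibitem{zhou} Y.~Zhou, \emph{Arithmetic degrees of dynamical systems over fields of positive characteristic}, arXiv:2611.39034.

\end{thebibliography}

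\end{document}
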